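\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Def}{Definition}

\begin{document}

\title{A short proof that rational Misiurewicz maps are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aspenberg's theorem that Misiurewicz maps, and more
generally semi-hyperbolic maps, form a null set among the rational maps of
degree $d\geq 2$. Beyond textbook facts, it uses only Ma\~n\'e's theorem on
hyperbolic sets.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $d\geq 2$ and let $\Rat_d$ be the space of rational maps of degree $d$ on
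the sphere $\hat\C$. Null sets and density points in $\Rat_d$ refer to Lebesgue
measure in local charts; neither notion depends on the chart. For $f\in\Rat_d$
we write $\Crit(f)$ for the critical set, $J(f)$ for the Julia set, $\omega(z)$
for the $\omega$-limit set of a point $z$, and
\[
P(f,z)=\overline{\{f^n(z): n\geq 1\}}.
\]
A compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$ is \emph{hyperbolic} if,
for some $C>0$ and $\lambda>1$, the spherical derivative of $f^n$ has norm at
least $C\lambda^n$ on $\Lambda$ for all $n\geq1$. Such a set lies in $J(f)$ and
contains no critical point. The map $f$ is hyperbolic if $J(f)$ is. A
\emph{sink} is an attracting cycle with non-zero multiplier.

\begin{Def}
Suppose that $f$ is not hyperbolic and has no parabolic cycle. Following
\cite{A1}, we call $f$ a \emph{Misiurewicz map} if it has no sink and each
critical point $c$ outside the super-attracting cycles satisfies
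$\omega(c)\cap\Crit(f)=\emptyset$. Following \cite{A3}, we call $f$
\emph{semi-hyperbolic} if $c\notin\omega(c)$ for each $c\in\Crit(f)\cap J(f)$.
\end{Def}

Every Misiurewicz map is semi-hyperbolic. Our aim is a simple proof of the
following theorem of M.~Aspenberg.

\begin{Main}\label{rare}
For every $d\geq2$, the semi-hyperbolic maps, and in particular the Misiurewicz
maps, form a set of Lebesgue measure zero in $\Rat_d$.
\end{Main}

These maps are named after the work \cite{Mi} of M.~Misiurewicz on interval
maps. That they have measure zero was shown by D.~Sands \cite{Sa} for real
quadratic maps and by J.~Rivera-Letelier \cite{RL} for unicritical polynomials.
The Misiurewicz case of Theorem~\ref{rare} is the main theorem of \cite{A1}.
Sinks were allowed in \cite{A2}. Semi-hyperbolic maps were treated by Aspenberg
and J.~Graczyk \cite{AG} for $d=2$, and by Aspenberg \cite{A3} for all $d$.

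We follow a single critical point. Let $V\subset\Rat_d$ be open, and let
$c:V\to\hat\C$ be a holomorphic function such that $c(g)$ is a simple critical
point of $g$ for every $g\in V$. For $\delta>0$ put
\[
E(V,c,\delta)=\{g\in V:\ \dist(g^n(c(g)),c(g))\geq\delta
\text{ for all } n\geq1\},
\]
where $\dist$ is the spherical distance. This set is closed in $V$.

\begin{Main}\label{density}
If $f\in V$ and $P(f,c(f))$ is an infinite hyperbolic set, then $f$ is not a
Lebesgue density point of $E(V,c,\delta)$ for any $\delta>0$.
\end{Main}

\begin{proof}[Proof that Theorem \ref{density} implies Theorem \ref{rare}]
Cover the maps whose critical points are all simple by countably many open sets
$V$ on which the critical points are holomorphic functions of the map. Taking
$\delta=1,\frac12,\frac13,\dots$, we obtain countably many sets $E(V,c,\delta)$.

Let $f$ be semi-hyperbolic. After discarding a null set, we may assume that its
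critical points are simple and have infinite orbits (Lemma~\ref{generic}). For
one of them the set $P(f,c)$ is hyperbolic (Lemma~\ref{minimal}), and hence at
positive distance from $c$. So $f$ belongs to one of our sets $E(V,c,\delta)$
and, by Theorem~\ref{density}, is not a density point of that set. By Lebesgue's
density theorem, such maps form a null set.
\end{proof}

The proofs in \cite{A1,A2} pass through a density statement for one-parameter
slices, which Theorem~\ref{density} replaces. They use holomorphic motions,
quasiconformal rigidity (see \cite{vS}), and a chain of distortion estimates in
the manner of Benedicks and Carleson. The proof in \cite{A3} is the closest to
ours, and we take from it the choice of the critical point. It quotes the
distortion estimates just mentioned and G.~Levin's transversality theorem
\cite{L2}, and then runs an induction that starts from the Misiurewicz case.

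Here everything takes place at one generic map, with all directions in $\Rat_d$
available. There are two steps, both proved in full. The first is that a certain
linear form does not vanish (Proposition~\ref{trans}). This fact is contained in
\cite{L2}. Our proof begins with the invariant quadratic differential of Levin
\cite{L1} and P.~Makienko \cite{Mak}, and with Thurston's contraction argument
\cite{DH}. Where \cite{Mak} then invokes the characterization of Latt\`es maps
by invariant line fields \cite[Lemma 3.16]{Mc}, we reach a direct contradiction
at the critical point. The underlying principle, that a regular line field
cannot be invariant across a critical point, is familiar from \cite{Mc}.

The second step is to pass to a limit of the rescaled critical orbit. The
rescaling goes back to Tan Lei's similarity theorem \cite{T}; see also
\cite{RL,BE,K}. We need only know that the limit is not constant, so a single
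upper bound (Lemma~\ref{bound}) takes the place of all the distortion estimates.

\section{Expansion and generic maps}

We use the following theorem of R.~Ma\~n\'e \cite{Man}; see also \cite{ST}. A
point $c$ is \emph{recurrent} if $c\in\omega(c)$.

\begin{Thm}[Ma\~n\'e]\label{mane}
Let $\Lambda\subset J(f)$ be compact, with $f(\Lambda)\subset\Lambda$. Suppose
that $\Lambda$ contains no critical point and no parabolic periodic point, and
is disjoint from $\omega(c)$ for every recurrent critical point $c$. Then
$\Lambda$ is hyperbolic.
\end{Thm}

\begin{Lem}\label{minimal}
A semi-hyperbolic map $f$ has a critical point $c$ for which $P(f,c)$ is
hyperbolic.
\end{Lem}

\begin{proof}
A recurrent critical point must lie in the Fatou set. Near it, some sequence of
iterates converges to a map that fixes it with derivative zero. So some iterate
maps a small disk around it compactly into itself, and its $\omega$-limit set is
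an attracting cycle. By Theorem~\ref{mane}, therefore, every compact forward
invariant subset of $J(f)$ without critical points is hyperbolic.

As $f$ is not hyperbolic, $J(f)$ contains a critical point. Choose
$c\in\Crit(f)\cap J(f)$ so that $P(f,c)$ contains as few critical points as
possible. If it contained a critical point $c'$, then
$P(f,c')\subset P(f,c)\setminus\{c'\}$ would contain fewer. So it contains none,
and is hyperbolic.
\end{proof}

\begin{Lem}\label{generic}
For almost every $f\in\Rat_d$, all critical points are simple and have infinite
orbits.
\end{Lem}

\begin{proof}
Write $f^n=[p_n:q_n]$ in homogeneous coordinates, and let $W$ be the Jacobian
determinant of $(p_1,q_1)$. The conclusion fails exactly when the discriminant
of $W$ vanishes, or the resultant of $W$ and $p_iq_j-p_jq_i$ vanishes for some
$i<j$. These are countably many polynomials in the coefficients of $f$, so it
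suffices to find one map at which none of them vanishes. With $k=d-1$ and $t>3$,
take
\[
f(z)=tz\,\frac{z^k-1}{z^k+1},\qquad
f'(z)=t\,\frac{z^{2k}+2kz^k-1}{(z^k+1)^2}.
\]
There are $2d-2$ distinct critical points. They do not depend on $t$, and are
neither zeros nor poles of $f$. So for large $t$ all critical values lie in the
region $2<|z|<\infty$. In this region $|z|<|f(z)|<\infty$, so their orbits are
infinite.
\end{proof}

\section{Some notation}

From now on $f$ is as in Theorem~\ref{density}. Put
\[
c_n=f^n(c(f)),\qquad P=P(f,c_0),\qquad D_n=(f^n)'(c_1)\qquad(n\geq0).
\]
The points $c_n$ are distinct and lie in $J(f)$, and $c_0\notin P$. After
conjugating all maps by a rotation of the sphere, we may assume that
$\infty\notin P\cup\{c_0\}$ and $f(\infty)\neq\infty$. All derivatives,
including $D_n$, are Euclidean derivatives in this coordinate. We have $D_0=1$
and $D_n=f'(c_n)D_{n-1}$. Since $P$ is hyperbolic and compact in $\C$, there are
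$C>0$ and $\lambda>1$ with
\begin{equation}\label{exp}
|D_n|\leq C\lambda^{n-N}|D_N|\qquad(0\leq n\leq N).
\end{equation}
In particular $\sum 1/|D_n|<\infty$.

Write $f=p/q$, with $p,q$ coprime and $q$ monic of degree $d$. A chart of
$\Rat_d$ around $f$ is given by
\[
f_a=\frac{p+\alpha}{q+\beta},\qquad a=(\alpha,\beta)\in\C^{2d+1}\text{ small},
\]
where $\alpha$ and $\beta$ are polynomials of degree at most $d$ and $d-1$
respectively. The derivative of this family at $0$ in the direction $a$ is
$u_a=(\alpha q-\beta p)/q^2$. It belongs to the $(2d+1)$-dimensional space
\[
T=\{u:\ q^2u \text{ is a polynomial and $u$ is bounded near }\infty\}.
\]
If $u_a=0$ then $q$ divides $\beta$, so $a=0$. Hence the linear map
$a\mapsto u_a$ is onto $T$.

Let $\xi_n(a)=f_a^{n+1}(c(f_a))$, so that $\xi_n(0)=c_{n+1}$. Since $f'(c_0)=0$,
the chain rule gives $d\xi_0(0)a=u_a(c_0)$ and
$d\xi_n(0)a=f'(c_n)\,d\xi_{n-1}(0)a+u_a(c_n)$. Therefore
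\begin{equation}\label{deriv}
\lim_{n\to\infty}\frac{d\xi_n(0)a}{D_n}=L(u_a),\qquad\text{where}\quad
L(u)=\sum_{n=0}^\infty\frac{u(c_n)}{D_n}.
\end{equation}
The series converges absolutely for every $u\in T$, because $q$ has no zero on
the compact set $P\cup\{c_0\}$.

\section{Transversality}

\begin{Prop}\label{trans}
The linear form $L$ is not identically zero on $T$.
\end{Prop}

\begin{proof}
Suppose that $L=0$ on $T$, and consider
\begin{equation}\label{H}
H(z)=\sum_{n=0}^\infty\frac{1}{D_n\,(z-f(c_n))}
=\sum_{n=1}^\infty\frac{f'(c_n)}{D_n\,(z-c_n)}.
\end{equation}
The two series differ only by a shift of the index. The function $H$ is
holomorphic on $\C\setminus P$. The area integral of $|z-x|^{-1}$ over a given
disk is bounded independently of $x$, so the series converges absolutely almost
everywhere and $H$ is locally integrable. We use freely that images and
preimages of null sets under non-constant holomorphic maps are null.

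\smallskip
\emph{Step 1: three consequences of $L=0$.}
First, $1$ and $f$ belong to $T$, and near infinity
\[
H(z)=L(1)z^{-1}+L(f)z^{-2}+O(|z|^{-3})=O(|z|^{-3}).
\]
Thus $H$ is integrable over $\C$.

Second, $u(x)=f'(x)/(x-c_0)$ belongs to $T$, and $L(u)=f''(c_0)-H(c_0)$. As
$c_0$ is a simple critical point, we get $H(c_0)\neq0$.

Third, let $w\in\C$ be neither a critical value nor $f(\infty)$, and put
\[
u(x)=\sum_{f(z)=w}\frac{1}{f'(z)^2}\,\frac{f'(x)}{z-x}-\frac1{w-f(x)}.
\]
At a preimage $x=z$ of $w$, the residues $-1/f'(z)$ and $1/f'(z)$ cancel. So
$q^2u$ has no finite pole, and since $u$ is bounded near $\infty$, it belongs to
$T$. By \eqref{H} and $f'(c_0)=0$, the equation $L(u)=0$ says that
\begin{equation}\label{fixed}
H(w)=\sum_{f(z)=w}\frac{H(z)}{f'(z)^2}\qquad\text{for almost every }w.
\end{equation}

\smallskip
\emph{Step 2: there is no cancellation in \eqref{fixed}.}
Integrating with respect to area and substituting $w=f(z)$, we find
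\[
\int_\C|H(w)|\,dA(w)\leq\int_\C\sum_{f(z)=w}\frac{|H(z)|}{|f'(z)|^2}\,dA(w)
=\int_\C|H(z)|\,dA(z)<\infty.
\]
So the triangle inequality is an equality for almost every $w$, and then each
non-zero term of the sum in \eqref{fixed} is a positive multiple of $H(w)$. This
is the case $k=1$ of the following statement, and the other cases follow by
iteration: for almost every $z$ with $H(z)\neq0$,
\begin{equation}\label{pos}
\frac{H(f^k(z))\,(f^k)'(z)^2}{H(z)}\in(0,\infty)\qquad\text{for all }k\geq1.
\end{equation}

\smallskip
\emph{Step 3: a contradiction at $c_0$.}
Let $U$ be a disk around $c_0$ on which $H$ is holomorphic and has no zero. We
look for an orbit that starts in $U$ and joins the orbit of $c_0$ without
passing through a critical point.

For $n\geq1$ the point $c_n$ is not critical, so there is $y_n\neq c_n$ with
$f(y_n)=c_{n+1}$. Since the $c_j$ are distinct, the $y_n$ are distinct and none
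of them is among the $c_j$. An orbit that reaches some $y_n$ stays among the
$c_j$ afterwards, so every orbit contains at most one $y_n$. Hence only finitely
many $y_n$ are critical points or forward images of critical points. Moreover,
$\bigcup_m f^m(U)$ omits at most two points, by Montel's theorem. We can thus
choose $n$, $m$ and $z_0\in U$ such that $f^m(z_0)=y_n$ and none of
$z_0,f(z_0),\dots,f^m(z_0)$ is critical.

Now $f^{m+1}$ is locally invertible at $z_0$, and $f^{m+1}(z_0)=f^{n+1}(c_0)$.
So on a smaller disk $U'\subset U$ around $c_0$ there is a holomorphic map
$\psi:U'\to U$ with
\[
\psi(c_0)=z_0,\qquad f^{m+1}\circ\psi=f^{n+1}.
\]
It is not constant, and $\psi'(c_0)=0$. Apply \eqref{pos} at $z$ with $k=n+1$
and at $\psi(z)$ with $k=m+1$, and divide. This shows that the holomorphic
function
\[
\frac{H(\psi(z))\,\psi'(z)^2}{H(z)}
\]
is real and positive almost everywhere in $U'$. It is therefore a positive
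constant. But it vanishes at $c_0$.
\end{proof}

\section{A distortion lemma}

\begin{Lem}\label{bound}
There are $A,\rho>0$ such that, whenever $0\leq n\leq N$ and $|a|<\rho/|D_N|$,
we have $f_a\in V$ and
\[
|\xi_n(a)-c_{n+1}|\leq A\,|D_n|\,|a|.
\]
\end{Lem}

\begin{proof}
Put $e_n=\xi_n(a)-c_{n+1}$. By Taylor's formula there are $\varepsilon>0$ and
$M\geq1$ such that for $|a|\leq\varepsilon$ we have $f_a\in V$, $|e_0|\leq M|a|$
and
\begin{equation}\label{taylor}
|f_a(x+h)-f(x)-f'(x)h|\leq M(|a|+|h|^2)\qquad(x\in P,\ |h|\leq\varepsilon).
\end{equation}
By \eqref{exp} there is $B\geq1$ such that, for all $n\leq N$,
\[
|D_n|\leq B|D_N|,\qquad \sum_{j=0}^\infty\frac1{|D_j|}\leq B,\qquad
\sum_{j=0}^{N-1}\frac{|D_j|^2}{|D_{j+1}|}\leq B|D_N|.
\]
Take $A=2MB$ and $\rho=\min\{A^{-2},\varepsilon/(AB)\}$, and let
$|a|<\rho/|D_N|$. Then $|a|\leq B\rho\leq\varepsilon$, and the claim holds for
$n=0$.

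Suppose that it holds for all $j<n$, where $n\leq N$. For these $j$ we have
$|e_j|\leq AB\rho\leq\varepsilon$, so \eqref{taylor} with $x=c_{j+1}$ and
$h=e_j$ gives
\[
\left|\frac{e_{j+1}}{D_{j+1}}-\frac{e_j}{D_j}\right|
\leq M\,\frac{|a|+A^2|D_j|^2|a|^2}{|D_{j+1}|}.
\]
Summing over $j<n$ and adding $|e_0|\leq M|a|$, we get
\[
\frac{|e_n|}{|D_n|}\leq MB|a|\bigl(1+A^2|D_N||a|\bigr)\leq 2MB|a|=A|a|.\qedhere
\]
\end{proof}

\section{Conclusion and proof of Theorem \ref{density}}

On the ball $\Omega=\{t\in\C^{2d+1}:|t|<\rho\}$ consider the functions
\[
\varphi_N(t)=\xi_N(t/D_N).
\]
By Lemma~\ref{bound} they are holomorphic and uniformly bounded. Let $N$ run
through a subsequence along which they converge locally uniformly, say to
$\varphi$. By \eqref{deriv} we have $d\varphi(0)t=L(u_t)$, so $\varphi$ is not
constant, by Proposition~\ref{trans}. Hence $\varphi(\Omega)$ is open. It
contains the point $\varphi(0)=\lim c_{N+1}$, which lies in $J(f)$.

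Fix $\delta>0$. By Montel's theorem, the forward images of $\varphi(\Omega)$
cannot all avoid the $\delta$-neighborhood of $c_0$. So there are $m\geq0$ and a
closed ball $\Omega'\subset\Omega$ of positive radius such that
\[
\dist\bigl(f^m(\varphi(t)),c_0\bigr)<\delta\qquad(t\in\Omega').
\]
Put $a=t/D_N$. As $N\to\infty$ we have $a\to0$, and therefore
\[
f_a^{m+N+1}(c(f_a))=f_a^m(\varphi_N(t))\to f^m(\varphi(t)),\qquad
c(f_a)\to c_0,
\]
in the spherical metric and uniformly for $t\in\Omega'$. Thus for large $N$, no
parameter $a$ in the ball $D_N^{-1}\Omega'$ has $f_a\in E(V,c,\delta)$. This
ball fills a fixed proportion of the ball $D_N^{-1}\Omega$, which is centered at
$0$ and whose radius tends to zero. So $f=f_0$ is not a density point of
$E(V,c,\delta)$. This proves Theorem~\ref{density}, and with it
Theorem~\ref{rare}. \qed

\end{document}
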